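# Capacity of the Gaussian interference channel with a cognitive relay without strong interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rini, Tuninetti, Devroye and Goldsmith found the capacity of the interference channel with a cognitive relay when interference is strong at both receivers. For the Gaussian channel we remove the strong-interference hypothesis at one receiver, and assume instead that its direct link has a sufficient margin. We determine the whole capacity region on an explicit set of channels with nonempty interior, in which decoding both messages can be strictly suboptimal. The method also gives the exact capacity region of the weak Gaussian Z-interference channel when SNR ≥ 171(1+INR) at the interfered receiver. The main tool is a new Gaussian extremal inequality involving Fisher information.

## 1. Model and previous results

The Gaussian interference channel with a cognitive relay has the standard form

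$$Y_1=a_1X_1+b_1X_2+c_1X_c+Z_1,\qquad Y_2=b_2X_1+a_2X_2+c_2X_c+Z_2 .$$

Here $a_1>0$, $a_2,c_1,c_2\ge0$, $b_1,b_2\in\mathbb C$ and $Z_j\sim\mathcal{CN}(0,1)$. The messages $W_1,W_2$ are independent. The input $X_j$ depends on $W_j$, and $X_c$ depends on both messages. Each input has average power at most 1. The capacity region is denoted $\mathcal C$, and logarithms are natural.

**With a relay.** Theorem 3 of [1] gives the capacity region when, for all admissible input laws,

$$I(X_2,X_c;Y_2|X_1)\le I(X_2,X_c;Y_1|X_1) \tag{S}$$

and $I(X_1,X_2,X_c;Y_1)\le I(X_1,X_2,X_c;Y_2)$. The journal version [2] also treats strong interference at both receivers. Constant-gap approximations are known for channels without cross links [3] and for some symmetric channels [4]. To my knowledge, when all six gains are nonzero, the exact region has been found only where both receivers can decode both messages without loss.

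For the Gaussian channel, (S) forces $a_2c_1=b_1c_2$. Otherwise an input with $(X_2,X_c)$ proportional to $(c_1,-b_1)$ reaches receiver 2 but not receiver 1. Theorem 5 of [1] claims that it suffices to replace (S) by

$$|a_2+c_2\beta|\le|b_1+c_1\beta|\quad\text{for all }|\beta|\le1. \tag{S$'$}$$

That claim is false, as the example in Section 2 shows.

**Without a relay.** Dropping (S) brings in the weak Z-interference channel, where $c_1=c_2=b_2=0$ and $0<|b_1|<a_2$. Its two corner points are known [6–8], and its capacity region is known to within one bit [9]. Recent outer bounds appear in [10, 11]. Liu [12] lists the full region, and even the slope at Costa's corner point, as open. A recent preprint [13] asserts Gaussian optimality in a model whose input ensembles are independent across vector channel uses. The converses below apply to arbitrary codes and do not use it.

## 2. New results

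Let $g_1=(b_1,c_1)$ and $g_2=(a_2,c_2)$ be row vectors. A *design* consists of a number $\beta\ge0$, a column vector $p=(p_2,p_c)^T\in\mathbb C^2$ and a matrix $\Gamma$, with

$$\Gamma=\begin{pmatrix}x&\bar w\\ w&y\end{pmatrix}\succeq0,\qquad x+|p_2|^2\le1,\qquad y+|p_c|^2+\beta^2\le1 .$$

The relay helps user 1 with amplitude $\beta$. The private part of $W_2$ is beamformed along $p$, and its common part has covariance $\Gamma$. Put

$$P=(a_1+c_1\beta)^2,\qquad k_j=|g_jp|^2,\qquad Q_j=g_j\Gamma g_j^* .$$

The *pentagon* of the design is the set of nonnegative pairs with

$$
\begin{aligned}
R_1&\le r_1:=\log\Big(1+\frac{P}{1+k_1}\Big),\\
R_2&\le r_2:=\log(1+k_2+Q_2),\\
R_1+R_2&\le r_+:=\log\Big(1+\frac{P+Q_1}{1+k_1}\Big)+\log(1+k_2).
\end{aligned}
$$

Let $\mathcal R$ be the closed convex hull of all these pentagons. Define

$$L^2=1+(|b_1|+c_1)^2,\qquad M^2=1+(a_2+c_2)^2,\qquad \Lambda=\max_{|p_2|,|p_c|\le1}\frac{1+k_2}{1+k_1}\le M^2 .$$

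**Theorem 1.** Consider the conditions

- (A) $|b_2|\ge c_2+\sqrt\Lambda\,\big(c_1+\sqrt{a_1^2+|b_1|^2}\big)$;
- (B) $a_1a_2\ge4M|b_1|$ and $a_1c_2\ge4Mc_1$;
- (C) $a_1\ge100L$.

If all three hold, then $\mathcal C=\mathcal R$. Under (A) and (B) alone, $\mathcal C$ and $\mathcal R$ have the same maximum of $\lambda R_1+R_2$ for every $\lambda\in[0,1]$, so the sum capacity is determined.

Neither (S) nor (S′) is assumed. For **any** $a_2,c_2>0$, $c_1\ge 0$ and $b_1\in\mathbb C$, the three conditions hold once $a_1$, and then $|b_2|$, are large enough.

**Example.** Take $a_2=c_1=c_2=1$, $a_1=400$ and $b_2=1000$. Theorem 1 gives $\mathcal C$ for every $|b_1|\le2$, whether weak or strong.

For $b_1=2$, both hypotheses of [1, Theorem 5] hold strictly, and that theorem asserts $R_1+R_2\le\log(1+401.01^2)$. Now let $X_c$ carry $W_2$ and set $X_2=-X_c/2$. Receiver 1 sees no interference, and receiver 2 can decode and remove $X_1$. This achieves the larger sum rate $\log(1+400^2)+\log\frac54$. So Theorem 1 also corrects the region claimed in [1] for such channels.

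**Theorem 2 (weak Z-interference channel).** Let $c_1=c_2=b_2=0$ and $0<b:=|b_1|<a_2$. If $a_1^2\ge171(1+b^2)$, then $\mathcal C$ is the set of nonnegative pairs such that, for some $k\in[0,b^2]$,

$$
\begin{gathered}
R_1\le\log\Big(1+\frac{a_1^2}{1+k}\Big),\qquad R_2\le\log(1+a_2^2),\\
R_1+R_2\le\log\frac{1+a_1^2+b^2}{1+k}+\log\Big(1+\frac{a_2^2k}{b^2}\Big).
\end{gathered}
$$

For every $a_1$, this description is exact in the half-plane $R_1>\log172$.

In particular, for $a_1^2>171$, differentiating at $k=0$ gives the exact slope at Costa's corner:

$$\frac{dR_2}{dR_1}=-\frac{(1+a_1^2)a_2^2/b^2-1}{a_1^2}.$$

A complex channel with real gains is two uses of the real channel. Both theorems therefore hold for real channels, with all rates halved.

**Theorem 3 (extremal inequality).** Let $X,Y$ be independent random vectors in $\mathbb C^n$ with finite second moments. In the per-symbol normalization of Section 3, suppose $\|X\|^2\le P$ and $Y$ has Fisher information $J<\infty$. If $PJ\ge171$, then

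$$I(X;X+Y)\le\log(1+PJ).$$

White Gaussian vectors give equality. Some threshold on $PJ$ is necessary, by the counterexamples in [12].

## 3. Notation and standard facts

For random vectors in $\mathbb C^n$, put $\langle A,B\rangle=\frac1n\mathbb E\sum_tA_t\bar B_t$ and $\|A\|^2=\langle A,A\rangle$. Let $\gamma_s=\mathcal{CN}(0,sI)$. All entropies, mutual informations and divergences are divided by $n$. Differential entropy is shifted so that $h(\gamma_s)=\log s$. Thus

$$h(A|B)\le\log\|A-f(B)\|^2\ \text{ for every }f,\qquad D(A\|\gamma_1)=\|A\|^2-1-h(A).$$

The *score* of a smooth density $f$ is $\rho=-\partial_{\bar y}\log f$, so $\gamma_s$ has score $y/s$. The Fisher information is $\|\rho\|^2$. When it and the second moment are finite, $\mathbb E\rho=0$ and $\langle Y,\rho\rangle=1$. If $Y=T+Z$ with $Z\sim\gamma_1$ independent of $T$, then $\rho=\mathbb E[Z|Y]$.

Call $A$ *$\tau$-subgaussian* if $\mathbb E e^{2\operatorname{Re}z^*A}\le e^{\tau|z|^2}$ for all $z\in\mathbb C^n$. Such a vector is centered. A sum of a $\tau_1$- and a $\tau_2$-subgaussian vector is $(\sqrt{\tau_1}+\sqrt{\tau_2})^2$-subgaussian, by Hölder's inequality. If the two are independent, the sum is $(\tau_1+\tau_2)$-subgaussian.

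We use three standard facts.

**(F1) Donsker–Varadhan.** If $\mathsf Q$ is $\tau$-subgaussian and $\mathsf P$ has mean $m$, then $|m|^2/n\le\tau D(\mathsf P\|\mathsf Q)$. Hence, if $A$ is $\tau$-subgaussian,
$$\|\mathbb E[A|B]\|^2\le\tau I(A;B).$$

**(F2) Talagrand [14].** Any $Y$ can be coupled with $G\sim\gamma_1$ so that $\|Y-G\|^2\le D(Y\|\gamma_1)$.

**(F3) Entropy decay and de Bruijn's identity [15].** Let $Y_t=Y+\sqrt t\,G'$ with independent $G'\sim\gamma_1$, and put $\varepsilon=1/(1+t)$. Then $D(Y_t\|\gamma_{1+t})\le\varepsilon D(Y\|\gamma_1)$. If $Y$ has finite second moment and Fisher information, then
$$D(Y\|\gamma_1)=\int_0^1\big\|\mathbb E[Y-\rho(Y)\mid Y_t]\big\|^2\,d\varepsilon .$$

## 4. The extremal inequality

The idea is to reveal a coarse description of the noise, chosen so that the remainder is subgaussian. For subgaussian laws the log-Sobolev inequality improves by a dimension-free factor, and this gain pays for the remainder's excess variance. Related improvements under other hypotheses, also proved along the heat flow or the Föllmer process, appear in [16–18].

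**Lemma 1.** Let $Y$ be 25-subgaussian, with a smooth density and finite Fisher information. Put $F=\|Y-\rho(Y)\|^2$. Then $D(Y\|\gamma_1)\le\frac{131}{132}F$.

*Proof.* Write $D=D(Y\|\gamma_1)$ and $U_t=\mathbb E[Y-\rho(Y)|Y_t]$. Since $\|U_t\|^2\le F$, (F3) gives $D\le F$. By (F2), write $Y=G+\Delta$ with $\|\Delta\|^2\le D$. The vector $\Delta$ is 36-subgaussian.

Take $G',G''\sim\gamma_1$ independent of each other and of $(G,\Delta)$, and use $G'$ to form $Y_t$. Then $\Delta'=\Delta+\sqrt6\,G''$ is 42-subgaussian, and $I(Y;\Delta')\le I(\Delta;\Delta')\le D/6$. Applying (F3) conditionally on $\Delta'$ gives

$$I(\Delta';Y_t)\le\mathbb E D(\mathsf P_{Y_t|\Delta'}\|\gamma_{1+t})\le\varepsilon\,\mathbb E D(\mathsf P_{Y|\Delta'}\|\gamma_1)=\varepsilon\big(D+I(Y;\Delta')\big)\le\tfrac76\varepsilon D .$$

By (F1),
$$\|\mathbb E[\Delta|Y_t]\|^2=\|\mathbb E[\Delta'|Y_t]\|^2\le49\varepsilon D. \tag{1}$$

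By convexity, the divergence of the law of $(G,Y_t)$ from that of $(G,G+\sqrt t\,G')$ is at most $\|\Delta\|^2/t$. Under the second law, $G$ given the second coordinate $u$ is $\mathcal{CN}(\varepsilon u,(1-\varepsilon)I)$. The chain rule and (F1) give
$$\|\mathbb E[G|Y_t]-\varepsilon Y_t\|^2\le(1-\varepsilon)D/t=\varepsilon D. \tag{2}$$

Let $\rho_t$ be the score of $Y_t$. Then $\mathbb E[Y|Y_t]=Y_t-t\rho_t$ and $\mathbb E[\rho|Y_t]=\rho_t$, so $(1-\varepsilon)U_t=\mathbb E[Y|Y_t]-\varepsilon Y_t$. By (1) and (2),

$$\|U_t\|^2\le\frac{64\varepsilon D}{(1-\varepsilon)^2}\le66\varepsilon F\qquad\text{for }\varepsilon\le\tfrac1{66}.$$

Use $\|U_t\|^2\le F$ for larger $\varepsilon$. Then (F3) gives $D\le(\frac1{132}+\frac{65}{66})F$. ∎

The next lemma reads the classical optimality condition of rate-distortion theory and mixture likelihoods [19, 20] as a subgaussian bound.

**Lemma 2.** Let $\|A\|<\infty$ and $\tau>0$. There is a probability measure $q$ on $\mathbb C^n$ with the following property. If $V$ is drawn given $A=a$ from $\pi(v|a)\,q(dv)$, where

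$$\pi(v|a)=\frac{e^{-|a-v|^2/\tau}}{\Phi_q(a)},\qquad\Phi_q(a)=\int e^{-|a-v|^2/\tau}q(dv),$$

then $A-V$ is conditionally $\tau$-subgaussian given $V$.

*Proof.* Maximize $\mathbb E\log\Phi_q(A)$ over subprobability measures $q$. This set is vaguely compact. The objective is upper semicontinuous by Fatou's lemma, and finite at $q=\delta_0$. So a maximizer exists, and it has mass one because scaling up increases the objective.

The one-sided derivative toward $\delta_v$, computed by monotone convergence, gives $\mathbb E\,\pi(v|A)\le1$ for every $v$. The $q$-integral of the left side is 1, so equality holds for $q$-almost every $v$. For such $v$, the law of $A$ given $V=v$ is $\pi(v|a)\mathsf P_A(da)$. Therefore

$$1\ge\mathbb E\,\pi(v+\tau z|A)=e^{-\tau|z|^2}\,\mathbb E\big[e^{2\operatorname{Re}z^*(A-v)}\,\big|\,V=v\big].\qquad∎$$

**Lemma 3.** Let $W$ take finitely many values, let $\|T\|<\infty$, and let $Z\sim\gamma_1$ be independent of $(W,T)$. Put $Y=T+Z$, $\rho=\mathbb E[Z|Y,W]$, $J=\|\rho\|^2$ and $s=1/J$. Then $1\le s\le\|Y\|^2$. Moreover, there are a vector $V$, drawn from $(Y,W)$ with fresh randomness, and a finite $F\ge0$ such that:

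- (a) $Y-V$ is conditionally $25s$-subgaussian given $(V,W)$;
- (b) $\|Y-V\|^2\le s(1+F)$;
- (c) $h(Y|V,W)\ge\log s+F/172$;
- (d) if $(W,T,V_0)$ is independent of $Z$ and of the fresh randomness, then $\|\mathbb E[Z|V,V_0,W]\|\le\sqrt F/(24\sqrt s)$.

*Proof.* The bounds on $s$ follow from $\|\rho\|\le\|Z\|$ and $\langle Y,\rho\rangle=1$. Apply Lemma 2 with $\tau=25s$ to the law of $Y$ given each value of $W$. This gives (a), and shows that $\|V\|<\infty$. Put

$$\psi=\partial_{\bar y}\log\pi(V|Y)=\frac{V-\mathbb E[V|Y,W]}{25s}.$$

The score of $Y$ given $(V,W)$ is $\rho-\psi$. Since $\mathbb E[\psi|Y,W]=0$, its squared norm is $J+\|\psi\|^2$. Define

$$F:=\frac{\|Y-V-s(\rho-\psi)\|^2}{s}=\frac{\|Y-V\|^2}{s}-1+s\|\psi\|^2. \tag{3}$$

This gives (b). The component of $Y-V-s(\rho-\psi)$ orthogonal to all functions of $(Y,W)$ is $-24s\psi$. Hence
$$s\|\psi\|^2\le F/576. \tag{4}$$

Apply Lemma 1 to $(Y-V)/\sqrt s$ conditionally on $(V,W)$, and average:

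$$\frac{\|Y-V\|^2}{s}-1-h(Y|V,W)+\log s\le\frac{131}{132}F .$$

With (3) and (4), this gives $h(Y|V,W)-\log s\ge(\frac1{132}-\frac1{576})F\ge F/172$, which is (c).

Given $(T,W,V_0,V)$, the density of $Z$ is proportional to $e^{-|z|^2}\pi(V|T+z)$. Its score $Z-\psi$ has conditional mean zero. So $\mathbb E[Z|V,V_0,W]=\mathbb E[\psi|V,V_0,W]$, and (4) gives (d). ∎

**Proof of Theorem 3.** First let $Y=T+Z$, and use Lemma 3 with $W$ constant. Since $(Y,V)$ is independent of $X$,

$$
\begin{aligned}
I(X;X+Y)&\le h(X+Y|V)-h(Y|V)\\
&\le\log\frac{P+s+sF}{s}-\frac F{172}\\
&\le\log(1+PJ)+\frac F{1+PJ}-\frac F{172}\le\log(1+PJ).
\end{aligned}
$$

For general $Y$, scaling shows that this applies to $Y+\sqrt t\,Z$, whose Fisher information $J_t$ is at most $J$. Use the power bound $PJ/J_t\ge P$. Then let $t\to0$, using lower semicontinuity of mutual information. ∎

## 5. Comparing the two receivers

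Let $S=(S_2,S_c)^T$ be a pair of square-integrable random vectors in $\mathbb C^n$. Let $K$ be their $2\times2$ Gram matrix, so that $\|lS\|^2=lKl^*$ for every row vector $l$. The next lemma extracts a beamformer from an arbitrary $S$. It uses Sato's device of correlating the noises [21].

**Lemma 4.** Let $(W',S)$ be independent of $(Z_1,Z_2)$. Put $Y=g_1S+Z_1$, $Y'=g_2S+Z_2$, $\rho'=\mathbb E[Z_1|Y,W']$ and $J'=\|\rho'\|^2$. There is $p\in\mathbb C^2$ such that, with $k_j=|g_jp|^2$,

$$1+k_1\le1/J',\qquad h(Y'|W')-h(Y|W')\le\log\frac{1+k_2}{1+k_1}, \tag{5}$$

and, for every row vector $l$,

$$\min_{\eta\in\mathbb C}\big\|\mathbb E[lS|Y,W']-\eta\rho'\big\|^2\le l(K-pp^*)l^*. \tag{6}$$

In particular, $K-pp^*\succeq0$.

*Proof.* Write $\tilde A=A-\mathbb E[A|Y,W']$, and let $\Sigma$ be the Gram matrix of $\tilde S$. Since $\tilde Z_1=-g_1\tilde S$,

$$g_1\Sigma g_1^*=1-J'<1,\qquad\langle lS,\rho'\rangle=l\Sigma g_1^* .$$

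Choose $e\in\mathbb C^2$ with $ee^*\preceq\Sigma$ to maximize $\alpha=|g_2e|^2-|g_1e|^2$. Then $\alpha\ge0$. Put $p=e/\sqrt{1-|g_1e|^2}$. This gives

$$1+k_1=\frac1{1-|g_1e|^2}\le\frac1{J'},\qquad\frac{1+k_2}{1+k_1}=1+\alpha .$$

The left side of (6) equals $lKl^*-l\Sigma l^*-|l\Sigma g_1^*|^2/J'$. So (6) follows from

$$
\begin{aligned}
l\Sigma l^*+\frac{|l\Sigma g_1^*|^2}{J'}&=\max_{z\in\mathbb C}\big[(l+zg_1)\Sigma(l+zg_1)^*-|z|^2\big]\\
&\ge\max_{z\in\mathbb C}\big[|le+zg_1e|^2-|z|^2\big]=|lp|^2 .
\end{aligned}
$$

For the entropy bound, put $f_j=g_j\Sigma^{1/2}$ and take any $\alpha'>\alpha$. By the choice of $e$, we have $f_2^*f_2\prec\alpha'I+f_1^*f_1$. Hence

$$\min_{\omega\in\mathbb C}\big(|f_2-\omega f_1|^2+\alpha'|\omega|^2\big)=\alpha'f_2(\alpha'I+f_1^*f_1)^{-1}f_2^*<\alpha' .$$

The minimizer satisfies $|f_2-\omega f_1|^2<\alpha'(1-|\omega|^2)$, and so $|\omega|<1$.

The entropy difference in (5) does not depend on the correlation of the noises. Take $Z_2=\omega Z_1+\sqrt{1-|\omega|^2}\,G$ with independent $G\sim\gamma_1$. Then

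$$h(Y'|Y,W')\le\log\|\tilde Y'\|^2=\log\big(|f_2-\omega f_1|^2+1-|\omega|^2\big),$$

while $h(Y|Y',W')\ge h(Z_1|Z_2)=\log(1-|\omega|^2)$. Subtracting gives $h(Y'|W')-h(Y|W')\le\log(1+\alpha')$. Let $\alpha'\downarrow\alpha$. ∎

## 6. Achievability

We use Han–Kobayashi rate splitting [5]. Fix a design. Take independent $X_1,\xi\sim\mathcal{CN}(0,1)$ and $C\sim\mathcal{CN}(0,\Gamma)$, and send

$$(X_2,X_c)^T=C+p\,\xi+(0,\beta X_1)^T .$$

The layer $C$ carries a part of $W_2$ of rate $R'$. The layer $\xi$ is superposed on it and carries the rest, of rate $R''$. By the standard joint-decoding analysis, the following conditions suffice, up to closure. Receiver 1 needs

$$R_1\le r_1,\qquad R_1+R'\le r_+-\log(1+k_2).$$

Receiver 2 needs $R''\le\log(1+k_2)$ and $R_2\le r_2$. With $P_2=|b_2+c_2\beta|^2$, it also needs

$$R_1+R''\le\log(1+k_2+P_2),\qquad R_1+R_2\le\log(1+k_2+Q_2+P_2). \tag{7}$$

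For a point of the pentagon, choose $R''=\min\{R_2,\log(1+k_2)\}$. All conditions other than (7) then hold.

By the triangle inequality, $P+Q_1\le(c_1+\sqrt{a_1^2+|b_1|^2})^2$. So (A) gives

$$r_+\le\log\big(1+k_2+\Lambda(P+Q_1)\big)\le\log(1+k_2+P_2),$$

which implies (7). Thus $\mathcal R\subseteq\mathcal C$ under (A). The same inclusion holds when $b_2=c_2=0$, because $Y_2$ then does not depend on $W_1$ and (7) is not needed.

## 7. Converse

Fix a code of length $n$. Subtracting means, assume that all inputs are centered. Write $W=W_1$ and

$$I_1=I(W;Y_1),\qquad I_2=I(W_2;Y_2|W).$$

By Fano's inequality, it suffices to bound $(I_1,I_2)$. Define

$$\beta=\|\mathbb E[X_c|W]\|,\qquad X=a_1X_1+c_1\mathbb E[X_c|W],\qquad S=\big(X_2,\ X_c-\mathbb E[X_c|W]\big)^T .$$

Let $K,Y,Y'$ be as in Section 5. Then $X$ is a centered function of $W$, and

$$Y_1=X+Y,\qquad \mathbb E[Y|W]=0,\qquad \|X\|^2\le P=(a_1+c_1\beta)^2 .$$

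Also $I_1=h(Y_1)-h(Y|W)$ and $I_2=h(Y'|W)$. Hence

$$
\begin{aligned}
I_2&\le\log(1+g_2Kg_2^*),\\
I_1+I_2&\le\log(1+P+g_1Kg_1^*)+h(Y'|W)-h(Y|W).
\end{aligned}\tag{8}
$$

Put $J=\|\mathbb E[Z_1|Y,W]\|^2$ and $s=1/J$, so that $1\le s\le L^2$. Lemma 4 with $W'=W$ yields a design $\theta_0=(\beta,p,K-pp^*)$. By (5) and (8),

$$I_2\le r_2(\theta_0),\qquad I_1+I_2\le r_+(\theta_0),\qquad\log(1+PJ)\le r_1(\theta_0). \tag{9}$$

### 7.1 Proof of Theorem 2

Here $X$ and $Y$ are independent and $P=a_1^2$. Theorem 3, with the power bound $\max\{P,171/J\}$, gives

$$I_1\le\log(1+\max\{PJ,171\}).$$

If $a_1^2\ge171(1+b^2)$, or if $I_1>\log172$, it follows that $I_1\le\log(1+PJ)$. By (9), the pair $(I_1,I_2)$ then satisfies the stated inequalities with $k=k_1$. The union over $k\in[0,b^2]$ is closed, so the converse follows. Achievability was shown in Section 6. ∎

### 7.2 Bounding $I_1$ when the relay is present

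Now $Y$ depends on $W$, so Theorem 3 does not apply directly. We show that any excess over $\log(1+PJ)$ uses relay power that would be better spent on increasing $\beta$.

**Proposition 5.** Under (C), there is a design with $I_1\le r_1$ and $I_1+I_2\le r_+$.

*Proof.* If $I_1\le\log(1+PJ)$, take $\theta_0$. Assume from now on that
$$I_1>\log(1+PJ). \tag{10}$$

**Step 1: two descriptions.** Put $B=b_1X_2$ and $\tau=a_1^2/3$. Draw $V_0$ from $B$ by Lemma 2 with this $\tau$. Then $(B,V_0)$ is independent of $W$. With separate randomness, draw $V$ from $(Y,W)$ by Lemma 3, and let $F$ be the number given there. Put

$$I_0=I(B;V_0|V,W).$$

This is finite because $B$ takes finitely many values. By data processing,

$$I(V_0;Y'|W)-I(V_0;Y|W)\le I(V_0;B|W)-I(V_0;V|W)=I_0 .$$

Apply Lemma 4 with $W'=(W,V_0)$, and note that $J'\ge J$. With (8), we obtain a design $\theta_1=(\beta,p,\Gamma)$, where $\Gamma=K-pp^*$, such that

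$$\log(1+PJ)\le r_1(\theta_1),\qquad I_1+I_2\le r_+(\theta_1)+I_0. \tag{11}$$

**Step 2: moving relay power.** Let $x,y,w$ be the entries of $\Gamma$. Let $\zeta$ be the point nearest to $w/x$ in the disc of radius $|b_1|/a_1$ about 0. If $x=0$, then $w=0$ and we take $\zeta=0$. Put

$$l=(-\zeta,1),\qquad\nu=l\Gamma l^*,\qquad\delta=0.95\,c_1\nu/a_1 .$$

The choice of $\zeta$ gives $\operatorname{Re}\bar\zeta(w-\zeta x)=\frac{|b_1|}{a_1}|w-\zeta x|$. Therefore

$$\phi:=y-|\zeta|^2x=\nu+\frac{2|b_1|}{a_1}|w-\zeta x| .$$

Define a design $\theta_2$ by replacing $(w,y,\beta^2)$ with $(\zeta x,|\zeta|^2x,\beta^2+\phi)$. Then $\beta$ rises by at least $\phi/2$, so $P$ rises by at least $a_1c_1\phi+c_1^2\phi$. The quantity $Q_1$ falls by at most $c_1^2\phi+2c_1|b_1||w-\zeta x|$. So both $P$ and $P+Q_1$ rise by at least $a_1c_1\nu$.

Under (C), every design has $1+k_1+P+Q_1\le L^2+(a_1+c_1)^2\le1.03a_1^2$. Consequently

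$$r_1(\theta_2)\ge r_1(\theta_1)+\delta,\qquad r_+(\theta_2)\ge r_+(\theta_1)+\delta. \tag{12}$$

It now suffices to prove, with the code's original value of $P$,

$$I_1+I_0\le\log(1+PJ)+\delta. \tag{13}$$

Indeed, (10) and (13) give $I_0\le\delta$, and then (11)–(13) show that $\theta_2$ is the required design.

**Step 3: bounding $I_0$.** Write

$$Y=\kappa B+c_1lS+Z_1,$$

where $\kappa=1+c_1\zeta/b_1$, or $\kappa=1$ if $b_1=0$. By (C), $|\kappa-1|\le0.01$. Let a hat denote conditional expectation given $(V,V_0,W)$, and set

$$d_Y=\|\hat Y-V\|,\quad d_0=\|\hat B-V_0\|,\quad d_B=\|\hat B-\mathbb E[B|V,W]\|,\quad N=\|\hat Y-\kappa\hat B\| .$$

Apply (F1) conditionally on $(V,W)$, and then conditionally on $(V_0,W)$. With data processing, this gives

$$
\begin{aligned}
d_Y^2&\le25s\,I(Y;V_0|V,W)\le25sI_0,\\
d_0^2&\le\tau I(B;V|V_0,W)\le\tau I(Y;V|V_0,W).
\end{aligned}\tag{14}
$$

We have $\mathbb E[Y|V,W]=V$. Subtracting conditional expectations given $(V,W)$ in the identity $\kappa\hat B=\hat Y-(\hat Y-\kappa\hat B)$ gives
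$$0.99\,d_B\le d_Y+N. \tag{15}$$

Given $(V,W)$, let $B'$ be a copy of $B$ independent of $(B,V_0)$. The conditional density of $V_0$ given $(V,W)$, with respect to its measure $q$, is $\mathbb E[\pi(\cdot|B')\mid V,W]$. Jensen's inequality gives

$$
\begin{aligned}
j:=\tau I_0&\le\frac\tau n\,\mathbb E\log\frac{\pi(V_0|B)}{\pi(V_0|B')}=\|B'-V_0\|^2-\|B-V_0\|^2\\
&=2\operatorname{Re}\big\langle\hat B-\mathbb E[B|V,W],\,V_0\big\rangle\le2d_B^2+2d_Bd_0\le6d_B^2+\tfrac14d_0^2 .
\end{aligned}
$$

By (14) and (C), $d_Y^2\le0.0075j$. Use (15) and $(d_Y+N)^2\le3d_Y^2+1.5N^2$ to get $j\le0.138j+9.2N^2+\frac14d_0^2$. Thus

$$j\le10.7N^2+0.291d_0^2. \tag{16}$$

**Step 4: bounding $I_1$.** Since $V_0$ is independent of $W$,

$$I_1\le h(Y_1|V_0)-h(Y|V_0,W).$$

By Lemma 3(c) and (14),

$$
\begin{aligned}
h(Y|V_0,W)&=h(Y|V,W)+I(Y;V|V_0,W)-I(Y;V_0|V,W)\\
&\ge\log s+\frac F{172}+\frac{d_0^2}\tau-I_0 .
\end{aligned}
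$$

The vector $X$ is orthogonal to both $Y$ and $V_0$. Also $\|Y-\hat Y\|^2\le\|Y-V\|^2\le s(1+F)$. Hence

$$h(Y_1|V_0)\le\log\|X+Y-\kappa V_0\|^2\le\log\big(P+s+sF+(N+1.01d_0)^2\big).$$

Combine these bounds, using $P\ge a_1^2$ and $\tau=a_1^2/3$:

$$I_1+I_0\le\log(1+PJ)-\frac F{172}+\frac{sF+(N+1.01d_0)^2+6j-3d_0^2}{a_1^2}.$$

Since $(N+1.01d_0)^2\le6N^2+1.23d_0^2$, inequality (16) yields

$$I_1+I_0\le\log(1+PJ)-\frac F{172}+\frac{L^2F+71N^2}{a_1^2}. \tag{17}$$

**Step 5: bounding $N$.** By (6),

$$\mathbb E[c_1lS|Y,W']=\eta\rho'+U,\qquad\|U\|^2\le c_1^2\nu,$$

where the projection coefficient satisfies $|\eta|\le\|c_1lS\|/\sqrt{J'}\le1.01c_1\sqrt s$. Given $(Y,W')$, the vector $V$ is independent of $(S,Z_1)$. The tower property therefore gives

$$\hat Y-\kappa\hat B=(1+\eta)\hat Z_1+\hat U .$$

By Lemma 3(d), $N\le c_1\sqrt\nu+L\sqrt F/8$. So $N^2\le\frac43c_1^2\nu+\frac1{16}L^2F$. Substituting in (17),

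$$I_1+I_0\le\log(1+PJ)+\frac{95c_1^2\nu}{a_1^2}+F\Big(\frac{5.5L^2}{a_1^2}-\frac1{172}\Big).$$

Under (C), the middle term is at most $\delta$ and the last term is nonpositive. This proves (13). ∎

### 7.3 End of the proof of Theorem 1

Call a design *balanced* if $r_+\le r_1+r_2$, or equivalently

$$\frac{Q_1}{1+k_1+P}\le\frac{Q_2}{1+k_2}.$$

**Lemma 6.** Under (B), any design can be replaced by a balanced one without decreasing $r_1$, $r_2$ or $r_+$.

*Proof.* Suppose the design is not balanced. Put $u=a_2\sqrt x$ and $v=c_2\sqrt y$. By (B), $\sqrt{Q_1}\le a_1(u+v)/(4M)$. Since $1+k_2\le M^2$ and $P\ge a_1^2$, imbalance gives $\sqrt{Q_2}\le(u+v)/4$. Also $v\le u+\sqrt{Q_2}$. Hence $\sqrt{Q_2}\le2u/3$.

Keep $p$, $x$ and $t^2=\beta^2+y$ fixed, and set

$$\beta'=\max\Big\{\beta,\ \frac{ta_1}{\sqrt{a_1^2+|b_1|^2x}}\Big\},\qquad y'=t^2-\beta'^2,\qquad w'=\sqrt{xy'}\,e^{i\arg b_1}.$$

Among all choices with $\beta'\ge\beta$, this maximizes

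$$P'+Q_1'=a_1^2+|b_1|^2x+c_1^2t^2+2c_1\big(a_1\beta'+\operatorname{Re}\bar b_1w'\big).$$

So $r_1$ and $r_+$ do not decrease.

We also have $a_1\sqrt{y'}\le|b_1|\sqrt x\,\beta'$. With (B), this gives $\sqrt{Q_2'}\ge u-c_2\sqrt{y'}\ge3u/4$, so $r_2$ does not decrease. Finally,

$$\frac{Q_1'}{P'}\le\frac{|b_1|^2x}{a_1^2}\le\frac{u^2}{16M^2}\le\frac{Q_2'}{1+k_2},$$

so the new design is balanced. ∎

First let $0\le\lambda\le1$, and assume (B). By (9) and Lemma 6, some balanced design has $I_2\le r_2$ and $I_1+I_2\le r_+$. Put $r=\min\{r_2,r_+\}$. The point $(r_+-r,r)$ lies in its pentagon, and

$$\lambda I_1+I_2\le\lambda(r_+-r)+r .$$

Now let $\lambda\ge1$, and assume (B) and (C). By Proposition 5 and Lemma 6, some balanced design has $I_1\le r_1$ and $I_1+I_2\le r_+$. The point $(r_1,r_+-r_1)$ lies in its pentagon, and

$$\lambda I_1+I_2\le\lambda r_1+(r_+-r_1).$$

In both cases $\lambda I_1+I_2\le\max_{\mathcal R}(\lambda R_1+R_2)$. The set $\mathcal R$ is compact, convex and downward closed in the nonnegative quadrant. So under (B) and (C) we have $(I_1,I_2)\in\mathcal R$. Together with Section 6, this proves both assertions of Theorem 1. ∎

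## 8. Scope

The constants 100 and 171 are not optimized. The results concern Gaussian channels and do not extend the finite-alphabet statement of [1, Theorem 3]. The capacity region outside the stated parameter ranges is not settled here.
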